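\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{A short proof that matrix spaces with mixed $\ell_p$ and $\ell_q$
norms have no greedy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schechtman's theorem that, for
$1\le p\ne q\le\infty$ (with $c_0$ in place of $\ell_\infty$), every
normalized unconditional basis of $(\bigoplus_{n=1}^\infty\ell_p)_{\ell_q}$
has subsequences equivalent to the unit vector bases of $\ell_p$ and of
$\ell_q$, and hence is not greedy. The proof uses only a gliding hump,
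averaging over signs and the bounded convergence theorem. It treats all
values of $p$ and $q$ at once.
\end{abstract}

\section{Introduction}

The most obvious way to approximate a vector by $m$ terms of a basis is to
keep $m$ terms of its expansion with coefficients of largest modulus. A basis
$\{x_n\}$ of a Banach space is {\em greedy} if the error made in this way is
always within a fixed factor of the least error attainable with an arbitrary
linear combination of $m$ basis vectors. By a theorem of Konyagin and
Temlyakov \cite{kt}, the greedy bases are exactly the unconditional bases
which are also {\em democratic}, that is, which satisfy
\[
\Big\|\sum_{n\in F}x_n\Big\|\le C\Big\|\sum_{n\in G}x_n\Big\|
\]
for some $C$ and all finite sets $F,G\subset\N$ of equal size.

Dilworth, Freeman, Odell and Schlumprecht \cite{dfos} constructed greedy bases
in the spaces $(\bigoplus_{n=1}^\infty\ell_p^n)_{\ell_q}$, $1<q<\infty$, and
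asked what happens when the summands are infinite dimensional. Schechtman
\cite{sc14} answered with the following theorem, of which this note gives a
simpler proof. Throughout, $\ell_\infty$ stands for $c_0$, and an
$\ell_\infty$-sum is a $c_0$-sum.

\begin{thm}\label{thm:main}
Let $1\le p\ne q\le\infty$, and let $\{x_n\}$ be a normalized unconditional
basis of $(\bigoplus_{j=1}^\infty\ell_p)_{\ell_q}$. Then some subsequence of
$\{x_n\}$ is equivalent to the unit vector basis of $\ell_p$, and some
subsequence is equivalent to the unit vector basis of $\ell_q$. In particular,
the space has no greedy basis.
\end{thm}

For finite $p$ and $q$, the Besov space $B_p^{\alpha,q}(\R^d)$ is isomorphic
to $(\bigoplus_{j=1}^\infty\ell_p)_{\ell_q}$
\cite[Section 6.10, Proposition 7]{me}. So, as noted in \cite{sc14}, the
theorem has the following consequence.

\begin{co}
There is no greedy basis in $B_p^{\alpha,q}(\R^d)$ when $\alpha\in\R$ and
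$1\le p\ne q<\infty$.
\end{co}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in
\cite{sc14}. It begins by showing that if one of the two subsequences is
missing, then a certain coordinate projection has its diagonal, with respect
to $\{x_n\}$, bounded away from zero. We keep this idea, and we use the same
two projections. From there \cite{sc14} passes, by Maurey's square function
estimate, to a space with three mixed norms, and has to rule out several
embeddings. In doing so it appeals to the classification of the complemented
subspaces of $(\bigoplus\ell_2)_{\ell_p}$ \cite{sc75,od}. The non-reflexive
cases are handled separately, using duality, Pe{\l}czy\'nski's decomposition
method and the uniqueness theorems of Bourgain, Casazza, Lindenstrauss and
Tzafriri \cite{bclt}.

None of this is needed here. The diagonal of an operator $T$ is the average of
the conjugates of $T$ by changes of signs, and the bounded convergence theorem
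applied to this average shows directly that the two projections cannot have
such a diagonal (Proposition \ref{pr:small}). The rest is a single statement
(Proposition \ref{pr:tail}), which we apply three times. It is stated in terms
of diagonal entries rather than norms, and for that reason it needs no
perturbation argument and no distinction between cases.

The individual tools are old. For the averaging that produces the diagonal see
\cite{to} and \cite[Proposition 1.c.8]{lt}. Cutting basis vectors down to
disjoint pieces on which the biorthogonal functionals remain large is a
standard device in work on uniqueness of unconditional bases; see \cite{ck}
and \cite[Section 3]{aa}. The first step in the proof of Proposition
\ref{pr:small} is a weak form of Pitt's theorem \cite{pi}, and the second is
in the spirit of the fact that strong integrals of compact operators are
compact \cite{vo}. We prove everything we use in Theorem \ref{thm:main}, apart
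from textbook facts and, for its last sentence, the result of \cite{kt}.

\section{Preliminaries}

The scalars may be real or complex, and operators are bounded and linear. As
in \cite{sc14}, we write $Z_{q,p}$ for
$(\bigoplus_{j=1}^\infty\ell_p)_{\ell_q}$ and view its elements as matrices
whose columns are the summands. For finite $p$ and $q$ the norm is thus
\[
\|a\|=\Big(\sum_{j=1}^\infty\Big(\sum_{i=1}^\infty
|a(i,j)|^p\Big)^{q/p}\Big)^{1/q}.
\]
Each column is a complemented copy of $\ell_p$, and each row is a complemented
copy of $\ell_q$. The coordinate projection which keeps the $j$-th column is
$P_j$, the one which keeps only the top $k$ entries of that column is $P_j^k$,
and $Q_N=P_1+\dots+P_N$.

By an {\em $\ell_s$-subsequence} we mean a subsequence equivalent to the unit
vector basis of $\ell_s$. The unit vector basis $\{e_k\}$ of $\ell_r$ has no
$\ell_s$-subsequence when $s\ne r$, since a sum of $m$ distinct unit vectors
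has norm $m^{1/r}$.

In an $\ell_s$-sum $Y=(\bigoplus_{j=1}^\infty Y_j)_{\ell_s}$ of Banach spaces,
$R_N$ denotes the projection which replaces the first $N$ components by zero.
Then $R_Ny\to0$ for each $y\in Y$. Vectors of $Y$ which are supported on
disjoint sets of summands, and whose norms are bounded and bounded away from
zero, form a sequence equivalent to the unit vector basis of $\ell_s$.

Let $\{x_n\}$ be a normalized unconditional basis of a Banach space $X$, with
biorthogonal functionals $\{x_n^*\}$. There is a constant $K$ such that, for
all bounded scalar sequences $b=\{b_n\}$, the operator
\[
M_bx=\sum_{n=1}^\infty b_nx_n^*(x)x_n
\]
has norm at most $K\sup_n|b_n|$. In particular $\|x_n^*\|\le K$. The diagonal
entries of an operator $T$ on $X$ are
\[
d_n(T)=x_n^*(Tx_n),\qquad n=1,2,\dots.
\]
Finally, $\e=\{\e_n\}$ is a sequence of independent symmetric random signs,
and $\E$ denotes expectation. The next lemma is classical \cite{to,lt}; we
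include its short proof.

\begin{lm}\label{lm:diag}
For every operator $T$ on $X$, the formula $Dx=\E\,M_\e TM_\e x$ defines an
operator on $X$, and $Dx_n=d_n(T)x_n$ for all $n$.
\end{lm}

\pf
The operators $M_\e$ are uniformly bounded, and $M_\e x$ is continuous in
$\e\in\{-1,1\}^\N$ for each $x$. Hence $M_\e TM_\e x$ is continuous in $\e$,
its expectation exists, and $\|D\|\le K^2\|T\|$. Moreover,
$x_m^*(Dx_n)=\E(\e_m\e_n)\,x_m^*(Tx_n)$, which is $d_n(T)$ if $m=n$ and $0$
otherwise.
\endpf

\section{Proof of the main result}

In the two propositions, $\{x_n\}$ is a normalized unconditional basis of an
arbitrary Banach space $X$, and $1\le r,s\le\infty$. The first says that if
the basis has no $\ell_s$-subsequence, then the tail of an $\ell_s$-sum
contributes little to the diagonal.

\begin{pr}\label{pr:tail}
Let $Y$ be an $\ell_s$-sum of Banach spaces, and let $B:X\to Y$ and $A:Y\to X$
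be operators. If $\{x_n\}$ has no $\ell_s$-subsequence, then
\[
\lim_{N\to\infty}\ \sup_n|d_n(AR_NB)|=0.
\]
\end{pr}

\pf
Otherwise there are $\delta>0$, integers $N_1<N_2<\cdots$ and indices $n_k$
such that $|d_{n_k}(AR_{N_k}B)|>2\delta$ for all $k$. For each fixed $n$ we
have $d_n(AR_NB)\to0$ as $N\to\infty$. Hence $n_k\to\infty$, and by passing to
a subsequence of the pairs $(n_k,N_k)$ we can arrange that $n_1<n_2<\cdots$
and $|d_{n_k}(AR_{N_{k+1}}B)|<\delta$ for all $k$. Put
\[
E_k=R_{N_k}-R_{N_{k+1}},\qquad y_k=E_kBx_{n_k},\qquad
\lambda_k=x_{n_k}^*(Ay_k).
\]
Then $|\lambda_k|>\delta$, so $\delta/(K\|A\|)\le\|y_k\|\le\|B\|$. The $E_k$
project onto disjoint sets of summands, and therefore $\{y_k\}$ is equivalent
to the unit vector basis of $\ell_s$. We reach a contradiction by showing that
$\{x_{n_k}\}$ is equivalent to $\{y_k\}$.

Given scalars $a_1,\dots,a_m$, let $x=\sum_{k=1}^ma_kx_{n_k}$ and
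$y=\sum_{k=1}^ma_ky_k$. Let $x_\e$ and $y_\e$ be the same sums with $\e_ka_k$
in place of $a_k$, so that $\|x_\e\|\le K\|x\|$ and $\|y_\e\|=\|y\|$. Since
$\E(\e_k\e_l)=0$ for $k\ne l$,
\[
y=\E\sum_{k=1}^m\e_kE_kBx_\e,
\qquad
x=\E\sum_{k=1}^m\frac{\e_k}{\lambda_k}\,x_{n_k}^*(Ay_\e)\,x_{n_k}.
\]
As $\|\sum_{k=1}^m\e_kE_k\|\le1$, the first identity gives
$\|y\|\le K\|B\|\,\|x\|$. In the second, the sum is $M_bAy_\e$ for a sequence
$b$ bounded by $1/\delta$, so $\|x\|\le K\delta^{-1}\|A\|\,\|y\|$.
\endpf

The second proposition limits the operators whose diagonal can stay away from
zero.

\begin{pr}\label{pr:small}
Let $r\ne s$, and assume that $X$ contains a complemented copy of $\ell_r$. If
an operator $T$ on $X$ factors through an $\ell_s$-sum $Y$ of finite
dimensional spaces, then $\inf_n|d_n(T)|=0$.
\end{pr}

\pf
We first show that every operator $U$ on $\ell_r$ which factors through $Y$
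satisfies
\begin{equation}\label{eq:null}
\lim_{k\to\infty}e_k^*(Ue_k)=0.
\end{equation}
Write $U=AB$ with $B:\ell_r\to Y$ and $A:Y\to\ell_r$, and let $\eta>0$.
Proposition \ref{pr:tail}, applied to the basis $\{e_k\}$ of $\ell_r$, gives
an $N$ such that $|e_k^*(AR_NBe_k)|<\eta$ for all $k$. The remaining part
$A(I-R_N)B$ of $U$ has finite rank. Its diagonal entries tend to zero, because
$e_k^*\to0$ pointwise on $\ell_r$, and hence uniformly on bounded subsets of a
finite dimensional subspace. Thus $\limsup_k|e_k^*(Ue_k)|\le\eta$, which
proves (\ref{eq:null}).

Now suppose that $\inf_n|d_n(T)|>0$. By unconditionality, the operator $D$ of
Lemma \ref{lm:diag} is then invertible. Choose operators $J:\ell_r\to X$ and
$P:X\to\ell_r$ such that $PJ$ is the identity, and put
\[
U_\e=PD^{-1}M_\e TM_\e J.
\]
These operators on $\ell_r$ are uniformly bounded, and each of them factors
through $Y$. By (\ref{eq:null}), $e_k^*(U_\e e_k)\to0$ for every $\e$. The
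bounded convergence theorem now gives
\[
1=e_k^*(PD^{-1}DJe_k)=\E\,e_k^*(U_\e e_k)\longrightarrow0,
\]
which is absurd.
\endpf

\noindent{\bf Proof of Theorem \ref{thm:main}:}
Let $X=Z_{q,p}$, and note that $d_n(I)=1$ for all $n$.

Suppose that $\{x_n\}$ has no $\ell_q$-subsequence. Apply Proposition
\ref{pr:tail} with $Y=X$, the $\ell_q$-sum of its columns, and $A=B=I$. We get
an $N$ such that $|d_n(I-Q_N)|\le1/2$, and hence $|d_n(Q_N)|\ge1/2$, for all
$n$. But the range of $Q_N$ is isomorphic to $\ell_p$, and $X$ contains a
complemented copy of $\ell_q$. This contradicts Proposition \ref{pr:small}
with $r=q$ and $s=p$.

Suppose that $\{x_n\}$ has no $\ell_p$-subsequence. For each $j$, apply
Proposition \ref{pr:tail} with $Y$ the $j$-th column, which is an $\ell_p$-sum
of one dimensional spaces, with $B=P_j$, and with $A$ the inclusion. We get a
$k_j$ such that
\[
|d_n(P_j-P_j^{k_j})|\le2^{-j-1}\qquad\hbox{for all } n.
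\]
Let $Q$ be the coordinate projection which keeps the top $k_j$ entries of the
$j$-th column for every $j$. Then $I-Q=\sum_{j=1}^\infty(P_j-P_j^{k_j})$
pointwise, so $|d_n(I-Q)|\le1/2$ and $|d_n(Q)|\ge1/2$ for all $n$. But the
range of $Q$ is $(\bigoplus_{j=1}^\infty\ell_p^{k_j})_{\ell_q}$, and $X$
contains a complemented copy of $\ell_p$. This contradicts Proposition
\ref{pr:small} with $r=p$ and $s=q$.

Finally, a greedy basis of $X$ would be unconditional and democratic
\cite{kt}. Democracy for one-point sets bounds the norms of its elements from
above and away from zero, so the basis would be equivalent to its
normalization. By what we have proved, it would have sums of $m$ elements with
norms of order $m^{1/p}$, and others with norms of order $m^{1/q}$. Since
$p\ne q$, this is incompatible with democracy.
\endpf

\begin{re}
The proof also applies to complemented subspaces. Let $X$ be the range of a
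bounded projection $\Pi$ on $Z_{q,p}$, $p\ne q$, and let $r\in\{p,q\}$. A
normalized unconditional basis of $X$ has an $\ell_r$-subsequence if and only
if $X$ contains a complemented copy of $\ell_r$. Necessity holds because
subsequences of an unconditional basis span complemented subspaces. For
sufficiency, repeat the argument above with each coordinate projection $S$
replaced by $\Pi S|_X$.
\end{re}

\end{document}
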